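\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\psl}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\td}{\tilde}
\newcommand{\sm}{\setminus}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}

\title{Meromorphic Projective Structures with Fixed Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The asymptotic values of a meromorphic projective structure give a framing of its monodromy, and ($2\pi$-)grafting along an arc between poles preserves the framed monodromy. We study the converse, for any genus and poles of any order. Two structures with the same framed monodromy can be grafted to a common structure whenever the asymptotic values meet at least four orbits of the monodromy group, and also whenever the framed monodromy is generic. The number four is sharp: if there are exactly three asymptotic values, the grafting classes correspond bijectively to certain ideal triangulations, and there can be infinitely many.
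\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=(S,V)$ be a {\it marked surface}: $S$ is a compact connected oriented surface, and $V$ is a nonempty finite subset meeting every boundary component. If $S$ has genus zero, we assume that $|V|\ge3$ and that $\Sigma$ is not a triangle. A {\it meromorphic projective structure} on $\Sigma$ is given by a Schwarzian equation with a pole of order at most two for each interior marked point, and a pole of order $m+2$ for each boundary component with $m$ marked points \cite{AB}. It has a monodromy representation $\rho\colon\pi_1(S\sm V)\to\psl$. The asymptotic values of its developing map form a $\rho$-equivariant map $\phi$ from the lifts of the marked points to $\rs$, called the {\it framing}.

It is known which monodromies occur \cite{AB,GM20,FaG,GG}. The companion problem, to describe the structures sharing a given monodromy, was raised for punctured surfaces by Gallo, Kapovich and Marden \cite[Problem 12.2.1]{GKM}. Ghosh and Gupta list it as open for meromorphic structures \cite[\S1]{GG}.

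Suppose that an arc between marked points develops injectively. Then one can cut the surface along it and insert a slit copy of $\rs$. This operation, called {\it grafting}, creates no new singularity and preserves $(\rho,\phi)$ (\S\ref{graft}). Its inverse is {\it ungrafting}, and the two together generate an equivalence relation whose classes we call {\it grafting classes}. For closed surfaces one grafts along loops, and the Grafting Conjecture of \cite{GKM} predicts a single class for each holonomy. This was proved by Goldman for quasifuchsian holonomy \cite{Goldman}, and by Baba for purely loxodromic holonomy \cite{Baba17}; see \cite{Baba12} for Schottky holonomy. Ballas, Bowers, Casella and Ruffoni \cite{BBCR} proposed the framed version of the conjecture for punctured surfaces. For general poles it reads as follows.

\begin{question}\label{Q}
Do any two meromorphic projective structures on $\Sigma$ with the same framed monodromy lie in one grafting class?
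\end{question}

An arc is {\it degenerate} if $\phi$ takes the same value at the two ends of its lift. Our main result is:

\medskip
\noindent{\bf Theorem \ref{main}.}
{\it Let $C$ and $C'$ be meromorphic projective structures on $\Sigma$ with the same framed monodromy $(\rho,\phi)$. Suppose that either
\begin{itemize}
\item[(i)] the image of $\phi$ meets at least four orbits of ${\rm Im}(\rho)$, or
\item[(ii)] no arc is degenerate.
\end{itemize}
Then finitely many graftings transform $C$ and $C'$ into the same structure.}
\medskip

{\it Remark:} In Fock--Goncharov coordinates \cite{FG}, Condition (ii) fails only on a countable union of hypersurfaces. Condition (i) requires no genericity of $\rho$, which may be trivial, finite, reducible, unitary or discrete. For instance, if $\partial S$ carries four or more marked points, then (i) holds for every $\rho$ and almost every choice of values at those points.

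Some hypothesis is necessary, because the answer to Question \ref{Q} is negative in general.

\medskip
\noindent{\bf Theorem \ref{three}.}
{\it Let $(\rho,\phi)$ be the framed monodromy of a meromorphic projective structure, and suppose that $\phi$ takes exactly three values. Then the grafting classes with framed monodromy $(\rho,\phi)$ are in bijection with the triangulations of $\Sigma$ having no degenerate edge.}
\medskip

This gives fibers with infinitely many grafting classes on every $\Sigma$ with infinite mapping class group. In particular, ``four'' cannot be lowered in Theorem \ref{main}. When $\rho$ is trivial, the two theorems determine the grafting classes for every framing. That case comprises the branched covers of the sphere and the meromorphic functions with rational Schwarzian derivative.

We do not settle the case in which $\phi$ takes at least four values, these lie in at most three orbits, and some arc is degenerate. Our counterexamples have monodromy contained in the symmetric group on three letters, and we know of none with infinite monodromy.

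The closest earlier result concerns one surface.

\begin{theorem}[Ballas--Bowers--Casella--Ruffoni \cite{BBCR}]\label{bbcr}
The answer to Question \ref{Q} is affirmative on the thrice-punctured sphere, if the local monodromies are elliptic and $\rho$ preserves no pair of points.
\end{theorem}

For polygons, Gupta and Mj \cite{GM21} described each fiber as a union of families indexed by triangulations. Theorems \ref{main} and \ref{three} decide when grafting connects those families.

\medskip
{\it Outline of the proof of Theorem \ref{main}.}
The strategy comes from Baba's work on Schottky holonomy \cite{Baba12}. He cuts a projective surface into planar pieces with trivial holonomy, shows that each piece is an embedded piece grafted along a multiarc, and reassembles the pieces. The combinatorial part of his proof compares two cutting systems by a sequence of elementary moves. His cutting curves are pulled back from the domain of discontinuity, which need not exist for us.

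We find cutting arcs from Thurston's lamination, as Baba found admissible loops in \cite{Baba10}. After finitely many graftings, the surface consists of embedded triangles and lunes (\S\ref{decomposition}). Such a surface is determined, up to grafting along a multiarc, by its triangulation and framed monodromy. A flip of the triangulation can be realized by grafting as long as the new edge is not degenerate (\S\ref{characterization}). It remains to join two triangulations by flips that avoid all degenerate arcs. The four orbits are used for this (\S\ref{flips}).

\section{Conventions and terminology}

\begin{itemize}
\item A {\it boundary segment} is a component of $\partial S\sm V$.
\item An {\it arc} is simple, has its ends in $V$ and its interior in $S\sm(V\cup\partial S)$, and is not homotopic to a point or to a boundary segment. Arcs are {\it disjoint} if their interiors are.
\item A {\it triangulation} is a maximal family of disjoint non-isotopic arcs, taken up to isotopy. Self-folded triangles are allowed. A {\it flip} replaces an edge between two different triangles by the other diagonal of their union.
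\item A {\it polygon} is a disk with all marked points on its boundary.
\item $\td V$ is the set of lifts of marked points to the ideal boundary of the universal cover of $S\sm V$. The {\it value} of $v\in\td V$ is $\phi(v)$. Degeneracy is defined for boundary segments as for arcs. A triangulation is {\it nondegenerate} if none of its edges is degenerate.
\item A {\it lune of angle $t$} is a horizontal strip of height $t$ in $\C$, with developing map $\exp$. We allow $t=\infty$, meaning a half-plane.
\end{itemize}

\section{Preliminaries}

\subsection{Framed monodromy}

We regard a meromorphic projective structure $C$ as a projective structure on the interior of $S\sm V$, up to isotopy; see \cite{AB,GG} for markings. Let $f\colon\td C\to\rs$ be its developing map.

A boundary marked point corresponds to a Stokes sector, and its value is the asymptotic value of $f$ in that sector. Near an interior marked point, in a suitable coordinate and up to a M\"obius transformation, $f$ is either $z^{\theta}$ with $\theta\neq0$ or $z^{-n}+\log z$ with $n\in\Z_{\ge0}$. The value is the limit of $f$ along a radius, as in \cite{BBCR}.

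This limit exists unless $\theta\in i\R$, in which case we call the pole {\it imaginary}. At an imaginary pole both $0$ and $\infty$ are asymptotic values of $z^\theta$. We choose either one as the value, and regard the choice as part of $C$. The {\it framed monodromy} is the pair $(\rho,\phi)$, up to the action of $\psl$.

\subsection{Thurston coordinates}

Let $X$ be a finite-area hyperbolic surface with geodesic boundary, marked by $\Sigma$ as follows. Each interior marked point is a cusp or a closed boundary geodesic. Each boundary segment is a bi-infinite geodesic, and consecutive segments are asymptotic, forming a {\it spike}.

A measured lamination on $X$ is a disjoint union $\lambda=\lambda_a\sqcup\lambda_c$. The part $\lambda_c$ is compactly supported in the interior of $X$. The part $\lambda_a$ consists of finitely many weighted geodesic arcs, each end of which enters a cusp, enters a spike, or spirals onto a closed boundary geodesic.

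Let $\Gr(X,\lambda)$ be the projective surface given by Thurston's construction. In particular, a lift of a leaf of weight $t$ is replaced by a lune of angle $t$. A lune of infinite angle is attached along each lift of a boundary geodesic onto which no leaf spirals.

\begin{theorem}[Gupta--Mj \cite{GM21}, Ghosh--Gupta {\cite[Theorem 1.1]{GG}}]\label{thurston}
The map $(X,\lambda)\mapsto\Gr(X,\lambda)$ is a bijection onto the set of meromorphic projective structures on $\Sigma$ (the choices at imaginary poles being ignored).
\end{theorem}

We also use the description of the ends on which this theorem rests (\cite[\S4]{GM21}, \cite[\S\S3--4]{GG}).

\begin{itemize}
\item[(E1)] Imaginary poles correspond to the closed boundary geodesics onto which no leaf spirals. We call all other marked points {\it tips}. Thus a tip is a cusp, a spike, or a closed boundary geodesic together with the sense in which leaves spiral onto it. The value of a tip is the limit of $f$ along any geodesic ray that tends to the tip without crossing $\lambda$.
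\item[(E2)] Inserting lunes into an end of $X$, along finitely many disjoint geodesic rays tending to its marked points, produces a pole of the type prescribed by $\Sigma$, with values as in (E1). This is a statement about the end alone.
\end{itemize}

The pair $(X,\lambda)$ is recovered from $C$ as follows (\cite{KP}; see also \cite[\S4]{Dumas}). A {\it round disk} in $\td C$ is an open set $D$ that $f$ maps homeomorphically onto a round disk. A point of its boundary circle is {\it ideal} if it does not correspond to a point of $\td C$. The disk is maximal if and only if it has at least two ideal points. The convex hull of those points in the Poincar\'e metric of $D$ is then a {\it stratum}.

\begin{itemize}
\item[(K1)] Each $x\in\td C$ lies in the stratum of a unique maximal disk $D(x)$, and $f(D(x))$ is continuous in $x$.
\item[(K2)] There is an equivariant collapsing map $\kappa\colon\td C\to\td X$, which is $1$-Lipschitz on every round disk and injective away from the inserted lunes. It takes each stratum isometrically onto a leaf, a boundary geodesic, or the closure of a complementary region of $\td\lambda$.
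\end{itemize}

A component of ${\rm int}(X)\sm\lambda$ is a {\it plaque}. By (K2) we may regard it as a subset of $C$.

\subsection{Grafting}\label{graft}

An arc $\alpha$ drawn on $C$ is {\it admissible} if
\begin{itemize}
\item[(a)] $f$ embeds a lift $\td\alpha$, together with its two endpoints, into $\rs$, taking the endpoints to their values, and
\item[(b)] each end of $\alpha$ is either a geodesic ray in a stratum tending to a tip, or a straight half-line in the infinite lune at an imaginary pole.
\end{itemize}
For an integer $N\geq1$, the {\it grafting} $\Gr_{N\alpha}(C)$ is obtained by cutting $C$ along $\alpha$ and inserting a chain of $N$ copies of $\rs$ slit along the closure of $f(\td\alpha)$. We write $C\to C'$ if a finite sequence of graftings transforms $C$ into $C'$.

Condition (b) guarantees that $\Gr_{N\alpha}(C)$ is meromorphic with the same framed monodromy. At tips this is (E2). At an imaginary pole, write $f=z^\theta$ so that the value is $0$. In the coordinate $\log f$, the end is a half-strip whose sides are identified by the translation $2\pi i\theta$. Each end of $\alpha$ at this pole adds $2\pi iN$ to the translation. So $\theta$ increases by $N$ or $2N$, the pole is no longer imaginary, and its value is still $0$.

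For example, a leaf of $\lambda_a$ is admissible, and grafting along it adds $2\pi N$ to its weight.

A {\it wide lune along} an arc $e$ is an embedded lune in $C$, of angle greater than $\pi$, whose horizontal lines are arcs isotopic to $e$.

\begin{lemma}\label{wide}
(i) If $C=\Gr(X,\lambda)$ contains a wide lune along $e$, then $e$ is isotopic to a leaf of $\lambda_a$.

(ii) Let $\alpha$ be an admissible arc with both ends at tips. For large $N$, the region inserted in $\Gr_{N\alpha}(C)$ contains a wide lune along $\alpha$.
\end{lemma}

\begin{proof}
(i). In a lift of the lune, the middle substrip of height $\pi$ is a round disk with exactly two ideal points, $0$ and $\infty$. Hence the middle line is a stratum. By (K2) it gives a leaf isotopic to $e$.

(ii). Normalize $f(\td\alpha)$ to run from $0$ to $\infty$. Its ends are circular, so the curve $\log f(\td\alpha)$ lies in a strip $|{\rm Im}|\le M$. The inserted region is the domain between this curve and its translate by $2\pi iN$. It contains the strip $M<{\rm Im}<2\pi N-M$.
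\end{proof}

\section{Decomposition of a meromorphic structure into triangles and lunes}\label{decomposition}

\begin{definition}
Let $T$ be a triangulation. The structure $\Gr(X,\lambda)$ is {\it triangulated by $T$} if the leaves of $\lambda$ are exactly the edges of $T$.
\end{definition}

A leaf develops onto a circular arc with distinct ends, so such a $T$ is nondegenerate. For the same reason, no boundary segment is degenerate for the framing of any structure.

\begin{theorem}\label{triangulate}
For every meromorphic projective structure $C$ there is a triangulated structure $C'$ with $C\to C'$.
\end{theorem}

This follows from:

\begin{proposition}\label{newarc}
Let $C=\Gr(X,\lambda)$.
\begin{itemize}
\item[(i)] Every imaginary pole is an end of an admissible arc.
\item[(ii)] Suppose that $C$ has no imaginary pole and is not triangulated. Then there is an admissible arc that misses the lunes of $\lambda_a$ and is isotopic to no leaf of $\lambda_a$.
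\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{triangulate}, assuming Proposition \ref{newarc}]
By (i) and \S\ref{graft}, finitely many graftings remove all imaginary poles. Suppose that the resulting structure is not triangulated. Graft once along each leaf of $\lambda_a$, so that all their lunes are wide. Then graft many times along an arc given by (ii). The wide lunes are untouched, so Lemma \ref{wide} shows that the number of leaves of $\lambda_a$ has increased. This number is at most the number of edges of a triangulation, so the process stops.
\end{proof}

\subsection{Injectively developed lines}

Each end of a plaque is a cusp, a closed geodesic, or a {\it crown}, that is, a cyclic chain of asymptotic geodesics. Since $\lambda_c$ is measured, it is a disjoint union of closed leaves and minimal components that are not closed curves. We call the latter {\it irrational}. So crowns are of two kinds: either all sides lie in $\lambda_a\cup\partial X$ and all spikes run into tips, or all sides lie in one irrational component.

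A plaque is a {\it collar} if it is an annulus between a closed geodesic and a crown with a single spike, which runs into a tip. An {\it exit} of a plaque $P$ is either a cusp or spike of $P$ running into a tip, or a closed boundary geodesic of $P$ with a sense of spiralling. In the first case we call the exit a {\it tip of $P$}.

\begin{lemma}\label{line}
Let $\xi$ be an exit of a plaque $P$. Assume that $P$ is not an ideal triangle and that $\xi$ is not the tip of a collar. Then there is a simple bi-infinite curve $\beta$ in $C$ such that:
\begin{itemize}
\item[(i)] the ends of $\beta$ are geodesic rays in $P$, one tending to $\xi$ and the other to $\xi$ or to a tip of $P$;
\item[(ii)] $f$ embeds a lift $\td\beta$ together with its two endpoints;
\item[(iii)] either $\beta$ is a geodesic in $P$, or $\beta$ lies in $P$ except for one short segment, which meets $\lambda$ only in an irrational component, and $\td\beta$ crosses some lifted leaf of that component exactly once.
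\end{itemize}
\end{lemma}

\begin{proof}
A lift of $P$ lies in a round disk. So it suffices to find a complete simple geodesic in $P$ satisfying (i), when there is one.

If $P$ is a disk, it is an ideal polygon with at least four tips, and we take a diagonal. If $P$ is neither a disk nor an annulus, we straighten a simple arc from $\xi$ to $\xi$ that is not homotopic into an end of $P$.

Now let $P$ be an annulus. If the end not containing $\xi$ has a tip, join $\xi$ to that tip. If that end is a closed geodesic, then the end containing $\xi$ is a crown, since $P$ has positive area. This crown has at least two spikes, as $P$ is not a collar. We take the geodesic from $\xi$ to $\xi$ going once around $P$.

In the remaining case $P$ has a crown in an irrational component $\mu$, and we construct $\beta$ in two steps.

\smallskip
{\it Step 1: a simple curve.}
Let $r$ be a simple geodesic in $P$ from $\xi$ into a spike of this crown. It is asymptotic to a half-leaf of $\mu$, and every half-leaf is dense in $\mu$. Choose a short geodesic segment $I$, transverse to $\mu$, with its endpoints and some interior point on $\mu$. If $I$ is short enough, it has the following properties.
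\begin{itemize}
\item It meets $\lambda$ only in $\mu$, and it misses a subray of $r$ tending to $\xi$.
\item Each component of $I\cap P$ cuts across a spike far out, and so meets $r$ at most once.
\item For a lift $\td I\subset\td C$, the disks $D(x)$ with $x\in\td I$ all contain $\td I$ and have nearly the same image. This uses (K1), and (K2) together with the fact that $\mu$ has no atoms.
\end{itemize}

The geodesic $r$ crosses $I$ infinitely often. Let $x_1,x_2$ be its first two crossings, counted from $\xi$. Choose $x_1'\in I\cap P$ between $x_1$ and $x_2$ and very close to $x_1$. Let $r'$ be the geodesic ray from $x_1'$ to $\xi$ that runs alongside $r$. It is simple, it meets $I$ only at $x_1'$, and it misses the part of $r$ from $\xi$ to $x_2$.

Let $\beta$ follow $r$ from $\xi$ to $x_2$, then $I$ from $x_2$ to $x_1'$, and then $r'$. This curve is simple and satisfies (i). The points $x_2$ and $x_1'$ lie in different components of $I\cap P$, so (iii) holds.

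\smallskip
{\it Step 2: its developed image.}
The two rays of $\td\beta$ lie in different lifts of $P$. Let $D$ and $D'$ be the corresponding maximal disks. Both contain $\td I$, so $\td\beta\subset D\cup D'$. Their images are close, and by maximality neither contains the other. Thus $f(D)\cap f(D')$ is a lens with two corners. The inverse branches of $f$ onto $D$ and $D'$ agree at a point of this lens, hence on all of it. Therefore $f$ is injective on $D\cup D'$.

Let $p\in\partial f(D)$ and $p'\in\partial f(D')$ be the endpoints of $f(\td\beta)$. If $p$ were in $f(D')$, the first ray would converge in $\td C$, which is impossible. Similarly $p'\notin f(D)$. So neither endpoint lies on $f(\td\beta)$.

Suppose that $p=p'$. This point is a corner of the lens. The circular arc bisecting the lens approaches it non-tangentially in both disks, so its end stays at bounded Poincar\'e distance from both rays. By (K2) the two rays are asymptotic in $\td X$. A lifted leaf of $\mu$ separates them, so it is asymptotic to them as well. But the rays tend to $\xi$, away from $\mu$. This contradiction proves (ii).
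\end{proof}

\subsection{Crossing a closed geodesic}

The next lemma crosses a lune along a spiral. A similar device is used for Fuchsian holonomy in \cite{CDF2}.

\begin{lemma}\label{tail}
Let $\beta$ be given by Lemma \ref{line} for a plaque $B$ and an exit spiralling onto a closed geodesic $\gamma$. Assume that either
\begin{itemize}
\item[(a)] $\gamma$ corresponds to an imaginary pole, and the exit spirals toward its value, or
\item[(b)] $\gamma$ is a closed leaf, and the plaque $P$ on its other side is a collar.
\end{itemize}
Then the ends of $\beta$ spiralling onto $\gamma$ can be replaced by ends that cross $\gamma$ once and run to the pole in Case (a), or to the tip of $P$ in Case (b), so that the result is an admissible arc.
\end{lemma}

\begin{proof}
Fix a lift $\td\gamma$, and normalize $f$ so that its ends go to $0$ and $\infty$, with the exit at $0$. Write $f=\exp(u\pm is)$. We can arrange that the lune of $\td\gamma$ is $\{0\le s\le t\}$, with $t=\infty$ in Case (a), and that the adjacent lift of $B$ lies in $\{-\pi/2<s<0\}$. The stabilizer of $\td\gamma$ is generated by a translation $u\mapsto u+\ell$ with $\ell>0$.

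A geodesic in this lift of $B$ tending to $0$ has an equation $u=c+\log|\sin s|$. So the one or two spiralling ends of $\beta$ lift to graphs of strictly decreasing functions of $s$. If there are two, choose the lifts so that the functions differ by a constant in $(0,\ell)$.

Cut these graphs at $s=-\epsilon$ and continue them with slope $du/ds=-1$ up to $s=t$. In Case (b), choose a lift of the tip in the adjacent lift of $P$, with $u$-coordinate smaller than those of the points reached on $s=t$. Join these points to it by geodesic rays. The function $u$ decreases strictly along these rays too.

The new ends and their translates by multiples of $\ell$ are pairwise disjoint. For $s\le t$ they are parallel, and beyond that they are geodesic rays whose initial and terminal points come in the same order. For small $\epsilon$, the annulus $-\epsilon<s<0$ embeds in $B$ and meets $\beta$ only in the discarded parts. In Case (b), we have $P\ne B$ because $P$ has only one closed boundary geodesic, and so $\beta$ misses $P$ by Lemma \ref{line} (iii). Hence the new curve is simple.

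Since $|f|$ decreases strictly along a new end, that end is embedded in the disk about $0$ whose boundary passes through the image of the cutting point. As $\epsilon\to0$, this disk shrinks to an endpoint of $f(\td\beta)$. By Lemma \ref{line} (ii), for small $\epsilon$ it meets the closure of the retained part of $f(\td\beta)$ only at the cutting point. If two ends are replaced, their disks are disjoint. Therefore $f$ embeds a lift of the new curve together with its endpoints.
\end{proof}

\subsection{Proof of Proposition \ref{newarc}}

For (i), apply Lemmas \ref{line} and \ref{tail} (a) to the plaque adjacent to the closed boundary geodesic.

For (ii), some component of ${\rm int}(X)\sm\lambda_a$ is not an ideal triangle. As there is no imaginary pole, this component has a cusp or a spike, which runs into a tip. This gives a tip $\xi$ of a plaque $P$, and $P$ is not an ideal triangle either. If $P$ is not a collar, take the curve given by Lemma \ref{line}. If $P$ is a collar, its closed boundary geodesic is a closed leaf, and we apply Lemmas \ref{line} and \ref{tail} (b) to the plaque on its other side.

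In either case the curve misses the lunes of $\lambda_a$. Either it is a geodesic in a plaque, or the ends of its lift are separated by a leaf of $\td\lambda_c$. Hence it is isotopic neither to a leaf of $\lambda_a$ nor to a boundary segment. \qed

\section{Comparison of triangulated structures by grafting}\label{characterization}

Let $C$ be triangulated by $T$, and let $t_e$ be the weight of an edge $e$. Normalize a lift of $e$ to have values $0$ and $\infty$. Let $x,y\in\C\sm\{0\}$ be the values of the opposite vertices of the two adjacent triangles. In the coordinate $\log f$, each of these vertices is at vertical distance $\pi/2$ from the lune of $e$. With $x$ and $y$ ordered according to the orientation of $S$, we get
\begin{equation}\label{angle}
t_e+\pi\equiv\arg(y/x)\pmod{2\pi}.
\end{equation}
This is the usual description of Fock--Goncharov coordinates by shearing and bending (\cite{FG}, \cite{GM20}).

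\begin{lemma}\label{same}
If $C$ and $C'$ have the same framed monodromy and are triangulated by the same $T$, then there is $C''$ with $C\to C''$ and $C'\to C''$.
\end{lemma}

\begin{proof}
By \eqref{angle}, the two weights of each edge agree modulo $2\pi$. After grafting along edges, we may assume that they are equal. The developed image of a lifted triangle is determined by the values of its vertices and their cyclic order. A lifted lune is determined by the image of one side and by its angle. So the two developing maps identify $\td C$ with $\td C'$ piece by piece. This identification is equivariant and respects $T$, hence the marking.
\end{proof}

\begin{proposition}\label{flip}
Let $C$ be triangulated by $T$, and let $T'$ be a nondegenerate triangulation obtained from $T$ by a flip. Then $C\to C'$ for some $C'$ triangulated by $T'$.
\end{proposition}

\begin{proof}
Let the flip replace $e$ by $e'$. Graft along all edges so that all weights exceed $2\pi$. Use the above normalization for $e$, with $x>0$. Write $f=\exp(u+is)$ and put $h=t_e+\pi$.

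The strip $0<s<h$ is made up of the lune of $e$, the two adjacent triangles, and a lune of angle $\pi/2$ outside each of their other four sides. It therefore embeds in $C$, and its complement contains a wide lune along every edge other than $e$. The ends of $e'$ are the points $(u,s)=(\log x,0)$ and $(\log|y|,h)$.

We claim that there is a function
$$u(s)=cs+\psi(s),\qquad c\ne0,\quad\psi\text{ smooth and $2\pi$-periodic},$$
equal to $\log x$ near $0$ and to $\log|y|$ near $h$. If $h\notin2\pi\Z$, take $c=1$; the conditions on $\psi$ near $0$ and $h$ are then independent. If $h\in2\pi\Z$, then $y>0$, and $y\ne x$ since $e'$ is nondegenerate. Take $c=\log(y/x)/h$; the two conditions on $\psi$ then coincide.

Let $\alpha$ be the graph of this function over $(0,h)$. It is an arc isotopic to $e'$, and its ends lie on altitudes of the two triangles. Since $u(s+2\pi k)-u(s)=2\pi kc$, the map $s\mapsto\exp(u(s)+is)$ is injective on $[0,h]$. Thus $\alpha$ is admissible.

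By Lemma \ref{wide}, for large $N$ every edge of $T'$ is a leaf of the lamination of $\Gr_{N\alpha}(C)$. These leaves cut the surface into ideal triangles, so there are no others.
\end{proof}

\section{Nondegenerate triangulations and flips}\label{flips}

In this section $\Sigma$ is any connected marked surface, with a pair $(\rho,\phi)$ for which no boundary segment is degenerate. Cutting along a nondegenerate arc gives surfaces of the same kind. Let $\FF(\Sigma)$ be the graph whose vertices are the nondegenerate triangulations and whose edges are the flips between them.

A {\it labelling} assigns a label to each marked point, so that points of $\td V$ with the same value have the same label. An arc whose ends have different labels is nondegenerate. The orbits of the values under ${\rm Im}(\rho)$ define a labelling, and a labelling is inherited under cutting.

\begin{theorem}\label{connected}
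If $\Sigma$ has a labelling that uses at least four labels, then $\FF(\Sigma)$ is nonempty and connected.
\end{theorem}

\subsection{Polygons}

For exactly four values, Part (ii) of the next lemma is due to Gravier and Payan \cite{GP}. See also \cite{DSN} for cyclic colorings.

\begin{lemma}\label{polygon}
Let $\Sigma$ be a polygon.
\begin{itemize}
\item[(i)] If $\phi$ takes at least three values, then $\FF(\Sigma)$ is nonempty.
\item[(ii)] If $\phi$ takes at least four values, then $\FF(\Sigma)$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number $n$ of vertices.

{\it Case 1.} Suppose that some value occurs at only one vertex $v$. Then all diagonals from $v$ are nondegenerate, and they form a triangulation. Any other triangulation has a triangle at $v$ whose opposite side is a diagonal. Flipping that side adds a diagonal from $v$. This proves (i) and (ii).

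{\it Case 2.} Suppose that every value occurs at least twice. Call a vertex an {\it ear} if its two neighbors have different values. An ear exists, since otherwise two values would alternate. Cutting off an ear gives a smaller polygon with the same set of values, and (i) follows.

For (ii), note that $n\geq8$. For an ear $v$, let $\FF_v$ consist of the nondegenerate triangulations in which a diagonal cuts off $v$. By induction, $\FF_v$ is nonempty and connected. Every triangulation cuts off two nonadjacent vertices. So the sets $\FF_v$ cover $\FF(\Sigma)$, and every ear is nonadjacent to some other ear. If $v$ and $w$ are distinct nonadjacent ears, then cutting off both leaves at least three values, so $\FF_v\cap\FF_w\neq\emptyset$ by (i).

If $\FF(\Sigma)$ were disconnected, the ears would therefore split into two sets, each with at least two elements, such that every member of one is adjacent to every member of the other. This forces $n=4$, a contradiction.
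\end{proof}

\subsection{Surgery of arcs}

The {\it rank} of $\Sigma$ is the dimension of $H_1(S,\partial S\cup V;\Z/2)$. An arc is nonseparating if and only if its class in this group is nonzero, and cutting along such an arc lowers the rank by one. Let $\NN(\Sigma)$ be the set of nondegenerate nonseparating arcs.

We use the standard surgery of arcs (cf.\ \cite{Hatcher}). Let $\alpha$ be a nonseparating arc, and let $\delta$ be a simple path from a marked point $v$ to an interior point of $\alpha$, with interior disjoint from $\alpha$. Following $\delta$ and then either half of $\alpha$ gives two simple curves, which we push off $\alpha$. Their classes add up to that of $\alpha$, so one of them is nonseparating. We call it a {\it surgery of $\alpha$ along $\delta$}. It lies in $\NN(\Sigma)$ if the label of $v$ differs from the labels of both ends of $\alpha$.

\begin{lemma}\label{exists}
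If $\Sigma$ has positive rank and nonempty boundary, then $\NN(\Sigma)\ne\emptyset$.
\end{lemma}

\begin{proof}
Apply the above construction to any nonseparating arc, with $\delta$ starting at the midpoint of a boundary segment. Slide the initial point of the resulting nonseparating curve to either end of that segment. The two arcs so obtained have lifts with the same terminal point and different initial values. One of them is nondegenerate.
\end{proof}

\subsection{Proof of Theorem \ref{connected}}

We use induction on the rank. If it is zero, then $\Sigma$ is a polygon with at least four values, and Lemma \ref{polygon} applies.

Let the rank be positive, and put $\NN=\NN(\Sigma)$. Cutting along $\alpha\in\NN$ gives a connected surface of smaller rank on which all labels still occur. By induction, the nondegenerate triangulations containing $\alpha$ form a nonempty subset of one component of $\FF(\Sigma)$. Denote that component by $[\alpha]$.

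The edges of a triangulation generate $H_1(S,\partial S\cup V;\Z/2)$, so one of them is nonseparating. It is therefore enough to show that $\NN\neq\emptyset$ and that $[\alpha]$ does not depend on $\alpha$.

\medskip
{\it Step 1. If $\alpha,\alpha'\in\NN$ are disjoint, then $[\alpha]=[\alpha']$.}

We may assume that they are not isotopic. If $\alpha\cup\alpha'$ does not separate $\Sigma$, then by induction it extends to a nondegenerate triangulation, and we are done. Otherwise it cuts $\Sigma$ into two pieces $Q$ and $R$, each having one copy of $\alpha$ and one of $\alpha'$ among its boundary segments.

If one piece has positive rank, Lemma \ref{exists} gives a nondegenerate nonseparating arc $\gamma$ in it. Neither $\alpha\cup\gamma$ nor $\alpha'\cup\gamma$ separates $\Sigma$, so $[\alpha]=[\gamma]=[\alpha']$.

So let both pieces be polygons. If each has at least three values, Lemma \ref{polygon} (i) gives a nondegenerate triangulation containing $\alpha\cup\alpha'$.

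Suppose finally that $Q$ has only two values. Then $Q$ carries at most two labels, including those at the ends of $\alpha$ and $\alpha'$. Choose a vertex $v$ of $R$ with another label. Removing the open sides $\alpha$ and $\alpha'$ from $\partial R$ leaves two components. Let $\gamma$ be the diagonal of $R$ from $v$ to the end of $\alpha$ in the component not containing $v$. Its ends have different labels, and it is homologous to $\alpha$, so $\gamma\in\NN$.

The arc $\gamma$ cuts $R$ into polygons $R_1\supset\alpha$ and $R_2\supset\alpha'$. Both contain $v$, so both have at least three values. Now $\alpha\cup\gamma$ cuts $\Sigma$ into the polygons $R_1$ and $R_2\cup Q$, and $\alpha'\cup\gamma$ cuts it into $R_2$ and $R_1\cup Q$. By Lemma \ref{polygon} (i), $[\alpha]=[\gamma]=[\alpha']$.

\medskip
{\it Step 2. There is a finite family $\mathcal B\subset\NN$ of disjoint arcs whose ends carry at least three labels.}

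A surgery of any nonseparating arc, from a marked point whose label does not occur at its ends, gives a first member of $\mathcal B$. Suppose that the ends of the arcs chosen so far carry at most two labels. Take a simple path from a marked point with another label, stopped where it first meets one of these arcs. Add a surgery along this path to the family. It lies in $\NN$, is disjoint from the other members, and brings in a new label.

\medskip
By Step 1, all members of $\mathcal B$ determine the same component $\FF_0$.

\medskip
{\it Step 3. For every $\alpha\in\NN$ we have $[\alpha]=\FF_0$.}

Draw $\alpha$ transversally to $\mathcal B$, with finitely many crossings, and use induction on their number. Some $\beta\in\mathcal B$ has an end $v$ whose label differs from those of both ends of $\alpha$. If $\alpha$ and $\beta$ are disjoint, apply Step 1.

Otherwise let $\delta$ be the part of $\beta$ from $v$ to its first crossing with $\alpha$, and let $\alpha'\in\NN$ be a surgery of $\alpha$ along $\delta$. The part of $\alpha'$ parallel to $\delta$ can be drawn disjoint from $\mathcal B$. The rest follows one half of $\alpha$, without the crossing at the end of $\delta$. So $\alpha'$ has fewer crossings with $\mathcal B$ than $\alpha$ has. By Step 1 and induction, $[\alpha]=[\alpha']=\FF_0$. \qed

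\section{The proofs of the main theorems}

\begin{theorem}\label{main}
Let $C$ and $C'$ be meromorphic projective structures on $\Sigma$ with the same framed monodromy $(\rho,\phi)$. Suppose that (i) the image of $\phi$ meets at least four orbits of ${\rm Im}(\rho)$, or (ii) no arc is degenerate. Then there is $C''$ with $C\to C''$ and $C'\to C''$.
\end{theorem}

\begin{proof}
The graph $\FF(\Sigma)$ is connected. In Case (i) this is Theorem \ref{connected}. In Case (ii) it is the connectedness of the flip graph of all triangulations \cite{Hatcher}.

By Theorem \ref{triangulate}, we may assume that $C$ and $C'$ are triangulated, by $T$ and $T'$ respectively. Apply Proposition \ref{flip} along a path from $T$ to $T'$ in $\FF(\Sigma)$. This grafts $C$ to a structure triangulated by $T'$, and Lemma \ref{same} completes the proof.
\end{proof}

{\it Remark:} Only the connectedness of $\FF(\Sigma)$ was used. The thrice-punctured sphere has four triangulations: a standard one and its three flips. If the standard one has a degenerate edge, at most one of the others is nondegenerate. So $\FF(\Sigma)$ is connected whenever it is nonempty, and Theorem \ref{bbcr} holds with no assumption on the monodromy.

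\begin{theorem}\label{three}
Let $(\rho,\phi)$ be the framed monodromy of a meromorphic projective structure, and suppose that $\phi$ takes exactly three values. Then the grafting classes with framed monodromy $(\rho,\phi)$ are in bijection with the nondegenerate triangulations of $\Sigma$.
\end{theorem}

\begin{proof}
Normalize the values to be $0,1,\infty$. They divide $\R\cup\{\infty\}$ into three open intervals.

Let $T$ be a nondegenerate triangulation. Map each lifted triangle onto the upper or lower hemisphere, according to the cyclic order of its values. Attach a lune of infinite angle along each boundary segment. The result $C_T$ has framed monodromy $(\rho,\phi)$. It is the structure triangulated by $T$ with all shears zero and all weights $\pi$. By Theorem \ref{triangulate} and Lemma \ref{same}, every grafting class contains some $C_T$.

It remains to recover $T$ from the grafting class of $C_T$. The group ${\rm Im}(\rho)$ permutes three points, so it is finite. In the cover corresponding to $\ker\rho$, a grafting lifts to finitely many successive graftings along disjoint arcs. We will not use Condition (b) of \S\ref{graft}, so we may assume that $\rho$ is trivial.

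For each structure $C$ with this framing, $f\colon C\to\rs$ is a local homeomorphism with no asymptotic values other than $0,1,\infty$. Hence it is a covering over $\rs\sm\{0,1,\infty\}$. Let $E(C)$ be the set of isotopy classes of arcs that $f$ maps homeomorphically onto one of the three intervals.

We have $E(C_T)=T$. Indeed, any other lift of an interval lies in an infinite lune, where it either is parallel to a boundary segment or ends at an unmarked point. So it suffices to show that
$$E(\Gr_{N\alpha}(C))=E(C).$$

Say that $f(\alpha)$ joins $0$ to $1$. A small compactly supported isotopy of $\alpha$ does not change the grafting (cf.\ \cite[Lemma 2.8]{CDF}), so assume that $f(\alpha)$ misses $\infty$. Then an isotopy $h_t$ of $\rs$, starting at the identity and fixing $0,1,\infty$, carries $f(\alpha)$ onto the interval $(0,1)$. It lifts to an isotopy of $C$, carrying $\alpha$ to an arc $\alpha_1$.

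The time-one map of this lift, together with $h_1$ on the slit spheres, gives a marking-preserving homeomorphism $\Gr_{N\alpha}(C)\to\Gr_{N\alpha_1}(C)$ covering $h_1$. The isotopy $h_t$ also lifts to $\Gr_{N\alpha}(C)$, so this homeomorphism is isotopic to a projective isomorphism. We may thus assume that $f(\alpha)=(0,1)$.

Grafting now replaces $\alpha$ by $N+1$ parallel copies and leaves the other lifts of the intervals unchanged. Each slit sphere contains two further lifts, and both end at its unmarked point $\infty$. Hence $E$ is unchanged.
\end{proof}

There is no loxodromic monodromy in Theorem \ref{three}, so allowing graftings along loops does not merge any classes.

\medskip
{\it Examples.}
(1) Let $\Sigma$ be a hexagon with values $0,1,\infty,0,1,\infty$. The long diagonals are degenerate, so exactly two triangulations are nondegenerate. Hence the marked functions with quartic polynomial Schwarzian derivative and these asymptotic values form exactly two grafting classes.

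(2) On any $\Sigma$, gluing hemispheres along a triangulation $T$ produces a framing with three values. There are only finitely many three-valued framed representations up to conjugation, so a finite-index subgroup of the mapping class group fixes this one. The stabilizer of $T$ is finite. If the mapping class group is infinite, the fiber therefore contains infinitely many grafting classes. For the tetrahedral triangulation of the four-punctured sphere, $C_T$ is a spherical metric with four cone points of angle $3\pi$, and all local monodromies are elliptic.

\begin{thebibliography}{99}

\bibitem{AB}
D.~Allegretti and T.~Bridgeland.
The monodromy of meromorphic projective structures.
{\em Trans. Amer. Math. Soc.}, 373:6321--6367, 2020.

\bibitem{Baba10}
S.~Baba.
A Schottky decomposition theorem for complex projective structures.
{\em Geom. Topol.}, 14:117--151, 2010.

\bibitem{Baba12}
S.~Baba.
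Complex projective structures with Schottky holonomy.
{\em Geom. Funct. Anal.}, 22, 2012. arXiv:0906.0413.

\bibitem{Baba17}
S.~Baba.
$2\pi$-grafting and complex projective structures with generic holonomy.
{\em Geom. Funct. Anal.}, 27, 2017. arXiv:1307.2310.

\bibitem{BBCR}
S.~Ballas, P.~Bowers, A.~Casella, and L.~Ruffoni.
Tame and relatively elliptic $\mathbb{CP}^1$-structures on the thrice-punctured sphere.
arXiv:2107.06370.

\bibitem{CDF}
G.~Calsamiglia, B.~Deroin, and S.~Francaviglia.
Branched projective structures with Fuchsian holonomy.
{\em Geom. Topol.}, 18:379--446, 2014.

\bibitem{CDF2}
G.~Calsamiglia, B.~Deroin, and S.~Francaviglia.
The oriented graph of multi-graftings in the Fuchsian case.
{\em Publ. Mat.}, 58, 2014.

\bibitem{DSN}
D.~Debrohim, D.~Sasaki, and P.~Nunes.
Cyclically colored triangulations: enumeration and connectedness of reconfiguration graphs.
arXiv:2608.26006.

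\bibitem{Dumas}
D.~Dumas.
Complex projective structures.
In {\em Handbook of Teichm\"uller theory, Vol. II}. Eur. Math. Soc., 2009.

\bibitem{FaG}
G.~Faraco and S.~Gupta.
Monodromy of Schwarzian equations with regular singularities.
{\em Geom. Topol.}, 29:549--617, 2025.

\bibitem{FG}
V.~Fock and A.~Goncharov.
Moduli spaces of local systems and higher Teichm\"uller theory.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 103:1--211, 2006.

\bibitem{GKM}
D.~Gallo, M.~Kapovich, and A.~Marden.
The monodromy groups of Schwarzian equations on closed Riemann surfaces.
{\em Ann. of Math. (2)}, 151:625--704, 2000.

\bibitem{GG}
S.~Ghosh and S.~Gupta.
Meromorphic projective structures: signed spaces, grafting and monodromy.
{\em Algebr. Geom. Topol.}, 25:4787--4826, 2025.

\bibitem{Goldman}
W.~Goldman.
Projective structures with Fuchsian holonomy.
{\em J. Differential Geom.}, 25:297--326, 1987.

\bibitem{GP}
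S.~Gravier and C.~Payan.
Flips sign\'es et triangulations d'un polygone.
{\em European J. Combin.}, 23:817--821, 2002.

\bibitem{GM20}
S.~Gupta and M.~Mj.
Monodromy representations of meromorphic projective structures.
{\em Proc. Amer. Math. Soc.}, 148:2069--2078, 2020.

\bibitem{GM21}
S.~Gupta and M.~Mj.
Meromorphic projective structures, grafting and the monodromy map.
{\em Adv. Math.}, 383, 2021. arXiv:1904.03804.

\bibitem{Hatcher}
A.~Hatcher.
On triangulations of surfaces.
{\em Topology Appl.}, 40:189--194, 1991.

\bibitem{KP}
R.~Kulkarni and U.~Pinkall.
A canonical metric for M\"obius structures and its applications.
{\em Math. Z.}, 216:89--129, 1994.

\end{thebibliography}

\end{document}
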